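\documentclass[reprint,amsmath,amssymb,prb]{revtex4-2}
\newcommand{\ro}{\mathsf{o}}
\newcommand{\re}{\mathsf{e}}
\newcommand{\rF}{\mathsf{F}}

\begin{document}

\title{Exact Classical Spin Liquid Phases in a Confined Ising Lattice of Arbitrary Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the ground state problem of the Shastry-Sutherland Ising antiferromagnet in a field on open strips of arbitrary width $W$. The classical spin liquids previously found numerically for $W\le 12$ have no critical width. Their field windows depend only on $W$ modulo 3, and for $J_2>2J_1$ they cover exactly one third of the bulk $1/3$ plateau. For $W=3n$ and $3n+1$ we count the ground states exactly and trace the long-range correlations to a single rigid domain wall. For $W=3n+2$ we prove that correlations decay exponentially. In all these liquids the residual entropy per spin is of order $1/W$.
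\end{abstract}

\maketitle

Frustrated magnets can have exponentially many ground states and so remain disordered at zero temperature \cite{Balents}. Whether such a classical spin liquid forms is usually decided by the lattice and the couplings. Boundaries offer another handle: an ordered pattern that does not fit between two edges must accommodate defects, and defects can carry entropy.

The Shastry-Sutherland (SS) Ising lattice \cite{SS} is a natural setting for this effect. It is used to model rare-earth tetraborides \cite{Siemensmeyer}, and finite pieces of it have been realized on annealing hardware \cite{Kairys} and in Rydberg arrays \cite{Mkhitaryan}. Dublenych \cite{Dublenych} solved the bulk ground state problem and proved that the only fractional plateau is the ordered up-up-down (UUD) state at magnetization $1/3$. Recent entropy calculations also concern the bulk \cite{SSMR,Gessert}. Open strips were studied by Brahma and Salahuddin \cite{BS}, using numerical transfer matrices for widths $4\le W\le12$. They discovered that parts of the UUD plateau become macroscopically degenerate, with correlated dimers for $W=3n,3n+1$ and short-range correlations for $W=3n+2$. They described the effect as occurring below a critical width. Here we obtain the exact phase diagram for every $W\ge6$, show that no critical width exists, and determine how the entropy and correlations of the liquids behave. All proofs are in the Supplemental Materials, and none uses numerical input.

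We consider spins $\sigma=\pm1$ on sites $(x,y)$, with $1\le y\le W$ and $x$ periodic of even length $L\ge4$:
\begin{equation}
\mathcal H=J_1\sum_{\langle i,j\rangle}\sigma_i\sigma_j+J_2\sum_{\langle\langle i,j\rangle\rangle}\sigma_i\sigma_j-h\sum_i\sigma_i .
\end{equation}
The first sum runs over square lattice bonds. The second runs over the diagonals joining $(x,y)$ to $(x+(-1)^y,y+1)$ for even $x$. We take $J_1=1$, $J_2=\alpha>0$ and $h>0$, and measure the field downward from saturation by
\begin{equation}
\mu=4+\alpha-h .
\end{equation}
The bulk plateau is $0<\mu<3\kappa$, where $\kappa=\min(\alpha,2)$. A down spin is called a particle. Averages give equal weight to all $N_G$ ground states, and $L\to\infty$ is taken afterwards.

\begin{table*}
\caption{\textbf{Exact phase diagram for every $W\ge6$:} Each line lists the optimal $N$ as the field is lowered, with the threshold values of $\mu$ above the arrows. The magnetization is $m=1-N/W$. A plateau between two equal thresholds is absent. For small $W$, $N_*$ can equal the preceding entry.}
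\label{T1}
\begin{ruledtabular}
\begin{tabular}{lll}
 & $\alpha\ge1$ & $\alpha<1$\\ \hline
$W=3n$ & $0\xrightarrow{0}2n-1\xrightarrow{2}2n\xrightarrow{3\kappa}N_*$ & $0\xrightarrow{0}2n-1\xrightarrow{2\alpha}2n\xrightarrow{3\alpha}N_*$\\
$W=3n+1$ & $0\xrightarrow{0}2n\xrightarrow{2+\kappa}2n+1\xrightarrow{3\kappa}N_*$ & $0\xrightarrow{0}2n\xrightarrow{3\alpha}N_*$\\
$W=3n+2$ & $0\xrightarrow{0}2n\xrightarrow{1}2n+1\xrightarrow{1+2\kappa}2n+2\xrightarrow{3\kappa}N_*$ & $0\xrightarrow{0}2n\xrightarrow{\min(1,2\alpha)}2n+1\xrightarrow{\max(4\alpha-1,2\alpha)}2n+2\xrightarrow{3\alpha}N_*$\\ \hline
Low field & $N_*=W$ for $\alpha<2$ & $W$ even: $N_*=W-2\xrightarrow{1+2\alpha}W$\\
 & $N_*=W-1$ for $\alpha\ge2$ & $W$ odd: $N_*=W-3\xrightarrow{\min(4\alpha,\eta)}W-2\xrightarrow{\max(1+\alpha,\eta)}W-1\xrightarrow{1+2\alpha}W$\\
 & & with $\eta=(1+5\alpha)/2$
\end{tabular}
\end{ruledtabular}
\end{table*}

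\begin{table*}
\caption{\textbf{Spin liquids produced by confinement:} The windows do not depend on $n\ge2$. The growth constants $\Lambda_n$ are defined separately for III and IV.}
\label{T2}
\begin{ruledtabular}
\begin{tabular}{llllll}
Phase & Width & Window & $m$ & $N_G$ & Correlations\\ \hline
I & $3n$ & $0<\mu<2\min(1,\alpha)$ & $(n+1)/W$ & $(n-1)2^{L/2}+2$ & Eq.~(\ref{corr}), $d=n-1$\\
II & $3n+1$ & $\alpha>2$, $4<\mu<6$ & $n/W$ & $n\,2^{L/2}$ & Eq.~(\ref{corr}), $d=n$\\
III & $3n+2$ & $0<\mu<\min(1,2\alpha)$ & $(n+2)/W$ & $\Lambda_n^{L/2}[1+o(1)]$ & exponential decay\\
IV & $3n+2$ & $\alpha>2$, $5<\mu<6$ & $n/W$ & $\Lambda_n^{L/2}[1+o(1)]$ & exponential decay
\end{tabular}
\end{ruledtabular}
\end{table*}

Our method reduces the strip to a chain that runs across it. A configuration of period two in $x$ is specified by $2W$ occupation numbers: $s_{2y-1}$ for the odd sites of row $y$ and $s_{2y}$ for the even sites. Its energy is $E_{\rm FM}+L[\Phi(s)-\mu N]$, where $E_{\rm FM}$ is the energy of the fully polarized state, $N=\sum_k s_k$, and
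\begin{align}
\Phi(s)={}&(1+\alpha)(s_1+s_{2W})+s_2+s_{2W-1}+2\sum_k s_ks_{k+2}\nonumber\\
&+4\sum_y s_{2y-1}s_{2y}+2\alpha\sum_y s_{2y}s_{2y+1}. \label{Phi}
\end{align}
We show that any configuration of the strip can be cut up and reassembled into $L/2$ such chains without raising its energy. The argument belongs to the family of cluster lower bounds \cite{Dublenych,Huang,Vanhecke} and uses the classical idea of gluing consistent marginals \cite{Vorobev}. The additional step is an exchange of spins between clusters, which makes the bound exact at every width.

The chain can be minimized by hand. For all $W\ge4$,
\begin{equation}
E_{gs}=E_{\rm FM}+L\min_{0\le N\le W}\,[\phi(N)-\mu N]. \label{Egs}
\end{equation}
In terms of the misfit $Q=3N-2W+2$, we have $\phi(N)=0$ for $Q\le0$, and for $Q\ge1$
\begin{equation}
\phi(N)=\begin{cases}
\max(Q,2Q-2)+(\alpha-2)\delta_{N,W}, & \alpha\ge2,\\
\max(Q,\alpha Q+2-2\alpha), & 1\le\alpha\le2,\\
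\alpha Q+X_N, & \alpha\le1 .
\end{cases}\label{phi}
\end{equation}
Here $X_W=2(1-\alpha)$ and $X_{W-1}=1-\alpha$. For $N\le W-2$, $X_N$ is $0$ if $N$ is even and $\min(\alpha,1-\alpha)$ if $N$ is odd.

Our main results are the phase diagram in Table~\ref{T1} and the following description of its phases. Let $W\ge6$ and $\alpha\neq1,2$, and let $\mu$ differ from the thresholds in the table.

(i) The ground state is macroscopically degenerate in the four phases of Table~\ref{T2} and in the continuation of the bulk dimer phase ($\alpha>2$, $\mu>6$), where $m=1/W$ and $N_G=2^{(W-3)L/2}$. In every other phase all ground states have period two, and $N_G$ is independent of $L$.

(ii) Phases I and II consist of $d$ rows of dimers between $d+1$ antiferromagnetic rows. Their entropy per spin is exactly $(\ln2)/2W$. The connected correlation between equivalent spins in the $\ell$th dimer row, at any even distance $r\neq0$, is
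\begin{equation}
C_\ell(r)=\frac{d-1}{d}-\left(\frac{d+1-2\ell}{d}\right)^2 . \label{corr}
\end{equation}

(iii) In phases III and IV, at each width, all connected spin correlations decay exponentially along the strip. The entropy per spin is $(\ln\Lambda_n)/2W$, where
\begin{equation}
4<\Lambda_2\le\Lambda_3\le\dots\le\lim_{n\to\infty}\Lambda_n<\infty . \label{Lam}
\end{equation}
In phase IV, moreover, $\Lambda_n\ge16\cos^2[\pi/(n+2)]$.

The magnetizations in Table~\ref{T2} agree with the four values reported in Ref.~\cite{BS}, which also identified the row pattern in (ii). Equation~(\ref{corr}) vanishes for $d=1$ and is positive for $d\ge2$. This explains why the dimers were found there to be uncorrelated at $W=6$ but correlated in wider strips. The windows, however, do not close as $W$ grows. For $J_2>2J_1$ their total extent in field is $2J_1$ at every width, out of a bulk plateau of extent $6J_1$. It is the entropy per spin that vanishes in the bulk limit.

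These results have a simple interpretation. In UUD stripes running along the strip, the particles of the chain are three sites apart. A spacing of four or two is a domain wall, and it carries a row of free dimers. The width fixes the misfit $Q$ modulo 3. A misfit is absorbed either at an edge or by a wall, and neither cost depends on $W$, so neither do the thresholds. Phases I and II contain one wall, which cannot bend. Once its position is given, every dimer is frozen or independent of the others, so Eq.~(\ref{corr}) measures only the uncertainty of that position. Phases III and IV contain two walls, and the pair can be displaced by local rearrangements. The memory of its position is then lost along the strip.

In summary, the spin liquids of the confined SS Ising lattice persist at every width, in fixed field windows, and their entropy is proportional to the length of the strip with a coefficient that stays bounded as $W$ grows. We have not found a closed form for $\Lambda_n$ or for the correlation length in phases III and IV. On the thresholds and on the lines $\alpha=1,2$, Eq.~(\ref{Egs}) remains exact, but we have not classified the degeneracies.

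\onecolumngrid
\clearpage
\begin{center}
\textbf{\large Supplemental Materials: Exact Classical Spin Liquid Phases in a Confined Ising Lattice of Arbitrary Width}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Calculation of Ground State Energy}

Put $M=L/2$. Assign site $(x,y)$ to \emph{level} $2y-1$ if $x$ is odd and to level $2y$ if $x$ is even. Each level has $M$ sites. A \emph{plaquette} is a unit square containing a diagonal. The $M$ plaquettes between rows $y$ and $y+1$ partition the sites of these two rows. Each has its diagonal on levels $2y,2y+1$ and two further sites, its \emph{corners}, on levels $2y-1$ and $2y+2$. The diagonal divides it into two triangles. A triangle on levels $k,k+1,k+2$ is said to be of type $T_k$.

Vertical bonds join levels $k$ and $k+2$, and each lies in one plaquette. The horizontal bonds of a row belong alternately to the plaquettes above and below it. In each edge row $M$ horizontal bonds are left over, and we call them \emph{edge bonds}.

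Substitute $\sigma=1-2s$ in $(\mathcal H-E_{\rm FM})/2$. A doubly occupied $J_1$ bond then costs $2$, a doubly occupied diagonal costs $2\alpha$, and each particle contributes $-\mu$. Because of missing bonds, a particle pays an extra $1$ on levels $2$ and $2W-1$, and an extra $1+\alpha$ on levels $1$ and $2W$. For period two this gives Eq.~(\ref{Phi}). A chain is \emph{optimal} if it minimizes $\Phi-\mu N$.

\emph{Reduction to the chain.} Cut any configuration into plaquettes and edge bonds, each with its own copy of its occupation numbers. Every bond belongs to exactly one piece. The one-particle terms depend only on the particle totals $a_k$ of the levels.

Suppose two plaquettes in the same row have lower horizontal bonds in the states $(1,1)$ and $(0,0)$. Exchange the occupations of their lower corners. An occupied corner has bond energy equal to twice the number of particles on the diagonal. The first diagonal holds at least one particle and the second at most one, so the energy does not rise. The same holds for upper bonds and upper corners. For two edge bonds of one row in the states $(1,1)$ and $(0,0)$, exchanging their odd sites strictly lowers the energy. Each exchange preserves the level totals and removes a doubly occupied horizontal bond, so the process stops.

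Row $y$ is now represented by $M$ horizontal pairs belonging to the pieces above it and $M$ pairs belonging to the pieces below it. Neither collection contains both $(1,1)$ and $(0,0)$. Each therefore contains exactly $\max(0,a_{2y-1}+a_{2y}-M)$ pairs $(1,1)$, and this fixes the numbers of the other three kinds. The two collections are thus identical. Gluing equal pairs in every row produces $M$ chains $s^{(i)}$ with
\begin{equation}
\tfrac12(\mathcal H-E_{\rm FM})\ \ge\ \sum_{i=1}^M\big[\Phi(s^{(i)})-\mu N(s^{(i)})\big].
\end{equation}
Repeating an optimal chain along the strip attains the minimum of the right side. A chain with $N>W$ is not optimal, since flipping all spins lowers its energy. This proves Eq.~(\ref{Egs}), with $\phi(N)$ the minimum of $\Phi$ at fixed $N$.

If we start from a ground state, all $M$ chains are optimal and no exchange changes the energy. In such an exchange both diagonals hold one particle. The two affected triangles merely swap their occupancies, $2$ and $1$, and a doubly occupied horizontal bond is traded for a vertical one. We obtain the following property.
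\begin{quote}
(P) The level totals of a ground state are the sums of those of $M$ optimal chains. The occupancy of each of its sites, diagonals and triangles occurs on the same levels in some optimal chain. If no optimal chain has a doubly occupied $J_1$ bond, then no ground state has one.
\end{quote}

\emph{Lower bounds for the chain.} Let the particles be at $p_1<\dots<p_N$, and set $p_0=0$, $p_{N+1}=2W+1$. Give a gap of length $g=p_{j+1}-p_j$ the charge $q=3-g$. The $N+1$ charges add up to $Q$. Assign costs $c$ as follows.
\begin{center}
\begin{tabular}{l|ccc}
gap & $q$ & $c$ & $c-\alpha q$\\ \hline
end gap, $g=1$ & $2$ & $1+\alpha$ & $1-\alpha$\\
end gap, $g=2$ & $1$ & $1$ & $1-\alpha$\\
inner gap, $g=1$, along a diagonal & $2$ & $2\alpha$ & $0$\\
inner gap, $g=1$, within a row & $2$ & $4$ & $2(2-\alpha)$\\
inner gap, $g=2$ & $1$ & $2$ & $2-\alpha$\\
any gap, $g\ge3$ & $\ 3-g\ $ & $0$ & $\ \alpha(g-3)\ $
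\end{tabular}
\end{center}
By Eq.~(\ref{Phi}), $\Phi\ge\sum c$, with equality unless two consecutive gaps have length 1. If $Q\le0$, all gaps can be chosen at least 3, so $\phi=0$. Now let $Q\ge1$.

For $\alpha\ge1$ every gap has $c\ge q$, so $\Phi\ge Q$. For $1\le\alpha\le2$ only the two end gaps can have $c-\alpha q<0$, so $\Phi\ge\alpha Q+2(1-\alpha)$.

For $\alpha\ge2$ we have $c\ge2q$ on inner gaps and $c\ge2q-1$ on end gaps, so $\Phi\ge2Q-2$. The chain has only $W-1$ diagonals. If $N=W$, either one of them is doubly occupied or an end gap has length 1, and this adds at least $\alpha-2$.

For $\alpha\le1$ the last column of the table is nonnegative. If $N$ is odd, so is $Q$. Some gap then has even length and contributes at least $\min(\alpha,1-\alpha)$. If $N\ge W-1$, either some row holds two particles and contributes $2(2-\alpha)$, or at least $N-W+2$ edge rows are occupied and each contributes $1-\alpha$. Hence $\Phi\ge\alpha Q+X_N$.

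\emph{The bounds are attained.} Write $\rF$ for an empty row, and $\ro$ or $\re$ for a row with particles on exactly its odd or its even sites. A \emph{stripe word} consists of N\'eel blocks, in which $\ro$ and $\re$ alternate, and isolated rows $\rF$. The row below an $\rF$, if any, is $\re$, and the row above it, if any, is $\ro$. These are finite pieces of the stripe structures of Ref.~\cite{Dublenych}. Their inner gaps have length 3 or lie along a diagonal, and the end gap at an empty edge row has length 3. If $\nu\in\{0,1,2\}$ edge rows are occupied, then
\begin{equation}
\Phi=\alpha Q+\nu(1-\alpha). \label{word}
\end{equation}
There are $W-N$ empty rows. A block between two of them has any even length $\ge2$, and a block at an edge has any length $\ge1$. A stripe word therefore exists when $N\ge2(W-N-1)+\nu$, that is $Q\ge\nu$, provided that $N\le W-2+\nu$ and that $N$ is even if $\nu=0$.

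Equation~(\ref{word}) attains the bounds for $Q=1$, $\alpha\ge1$, and all bounds for $\alpha\le2$ except $X_N=\alpha$. For that case, take a word with $\nu=0$, width $W+1$ and $N+1$ particles, and delete its first row $\ro$. This creates one end gap of length 4. For $\alpha\ge2$, $Q\ge2$ and $N\le W-1$, let both end gaps and $Q-2\le N-1$ inner gaps have length 2, and the others length 3. For $\alpha\ge2$ and $N=W$, let every row be $\re$. This proves Eq.~(\ref{phi}).

\section{Phase Diagrams and Ordered Ground States}

The plateaus are the vertices of the lower convex envelope of $\phi$, and the thresholds are its slopes. Raising $N$ by one raises $Q$ by three, and $Q\equiv W-1\pmod 3$. Let $W\ge6$.

For $\alpha\ge1$, $\phi$ is convex. It equals $0$ for $Q\le0$, $1$ for $Q=1$, and $2+\kappa(Q-2)$ for $Q\ge2$. The one exception is the last step for $\alpha>2$, whose slope $4+\alpha$ corresponds to $h=0$. Taking differences gives the left half of Table~\ref{T1}.

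For $\alpha<1$, all points lie on or above the line $\alpha Q$, of slope $3\alpha$. They lie on it exactly for even $N\le W-2$ with $Q\ge0$. The first such point has $Q=2,0,4$ for $W=3n,3n+1,3n+2$, and the last is $N_*$. Before the first, $\phi$ vanishes except for the value $\min(1,2\alpha)$ at $Q=1$. After the last, the heights above the line are $1-\alpha$, $2(1-\alpha)$ for even $W$, and $\min(\alpha,1-\alpha)$, $1-\alpha$, $2(1-\alpha)$ for odd $W$. This gives the right half of the table.

From now on $\alpha\ne1,2$ and $\mu$ is not a threshold, so the optimal $N$ is unique. We show that outside phases I--IV and the dimer phase every ground state has period two. It is then a repeated optimal chain, and $N_G$ does not depend on $L$.

For $N=0$, for $Q=0$, and for $Q=2$ with $\alpha>2$, the optimal chain is unique, and by (P) so is the ground state. The plateau $N=W-2$ with $W$ odd requires $\alpha<1/3$. Then $X_N=\alpha<1-\alpha$, which excludes occupied edge rows and doubly occupied $J_1$ bonds. By (P) the inner rows are half filled with no two particles on a $J_1$ bond, so they form a N\'eel pattern.

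On the remaining plateaus, equality in the lower bounds forces every optimal chain to be a stripe word. There are three cases.
\begin{enumerate}
\item[(a)] For $1<\alpha<2$ with $Q\ge2$, and for $\alpha<1$ with $N=W$, we have $\nu=2$.
\item[(b)] For $\alpha<1$ and even $N\le W-2$, we have $\nu=0$. For $\alpha<1$, $W$ odd and $N=W-1$, we have $\nu=1$ and a single block of even length. In both situations levels $2$ and $2W-1$ are empty.
\item[(c)] For $Q=1$, which requires $\alpha>1/2$, the particles are at $2,5,8,\dots$ or at $3,6,9,\dots$.
\end{enumerate}
By (P), a ground state has no empty triangle and no doubly occupied $J_1$ bond. In particular a half filled row is $\ro$ or $\re$. Call the rows $\ro,\re,\rF$ \emph{uniform}.

Suppose level $2y$ is empty and $y<W$. Every plaquette above row $y$ then has $s_{2y-1}+s_{2y+1}=1$ and $s_{2y+1}+s_{2y+2}=1$. So row $y+1$ is half filled, and rows $y$ and $y+1$ are both uniform. If instead row $y$ is $\re$, then level $2y+2$ is empty, and the same argument makes row $y+1$ uniform when $y+1<W$. Uniformity thus propagates from row 1 to row $W-1$.

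Row 1 is uniform in case (a) because it is half filled, and in case (b) because level 2 is empty. In case (c) levels 1 and 4 are empty, so row 2 is uniform, and $s_2+s_3=1$ on each triangle $T_1$ makes row 1 uniform. The same reasoning with $k\to2W+1-k$ applies to row $W$. All rows are therefore uniform.

\section{Dimer Spin Liquids for Widths $3n$ and $3n+1$}

Phases I and III have $Q=-1$ and $Q=-2$. Their optimal chains are those with all gaps at least 3. By (P), their ground states are exactly the configurations with $MN$ particles that obey the
\begin{quote}
\emph{packing rules:} both edge rows are empty and no bond is doubly occupied.
\end{quote}
Phases II and IV have $Q=3$ and $Q=4$, and the dimer phase has $N=W-1$. In all three, $\alpha>2$ and $\Phi=2Q-2$. This requires end gaps of length 2, no gap longer than 3, and no gap along a diagonal. By (P), the ground states obey the
\begin{quote}
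\emph{covering rules:} row 1 is $\re$, row $W$ is $\ro$, no triangle is empty, and no diagonal is doubly occupied.
\end{quote}
Conversely, under these rules the number of doubly occupied $J_1$ bonds is the sum over triangles of (occupancy $-1$). Each site outside the edge rows lies in three triangles, so this sum is fixed by the particle number. Every such configuration with $MN$ particles is therefore a ground state.

In the dimer phase each diagonal holds one particle. The two outer rows of diagonals are frozen by the edges and the other $W-3$ are free, so $N_G=2^{(W-3)M}$.

\emph{Phase I.} The optimal chains have $p_j\in\{3j,3j+1\}$ for $1\le j\le2n-1$. These two levels form a row when $j$ is odd and a diagonal when $j$ is even. By (P), the $n$ rows $y=2,5,\dots,3n-1$ are each $\ro$ or $\re$. Between two consecutive such rows, every diagonal joining rows $y+1$ and $y+2$ holds one particle. All other sites are empty.

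The only remaining constraints come from vertical bonds. If row $y$ is $\re$, the particles of this dimer row must all be at the upper ends. If row $y+3$ is $\ro$, they must all be at the lower ends. Reading upward, the pair $(\re,\ro)$ is thus forbidden, the pairs $(\ro,\ro)$ and $(\re,\re)$ freeze the dimers, and $(\ro,\re)$ leaves all $M$ of them free. The sequence of rows must be $\ro\cdots\ro\,\re\cdots\re$. It changes at one of $n-1$ places or not at all, so $N_G=(n-1)2^M+2$.

\emph{Phase II.} The optimal chains have one inner gap of length 2, so $p_j\in\{3j-2,3j-1\}$ for $1\le j\le2n+1$. By (P), the levels divisible by 3 are empty, and every triangle $T_{3j}$ or $T_{3j+1}$ holds one particle. Each horizontal bond in rows $y=1,4,\dots,3n+1$ therefore holds one particle, so these rows are $\ro$ or $\re$. Between them lie dimer rows as before.

It remains to keep the triangles $T_{2y}$ and $T_{2y+3}$ occupied. If row $y$ is $\ro$, this forces the dimer particles to the lower ends. If row $y+3$ is $\re$, it forces them to the upper ends. With the edge rows fixed, the sequence must be $\re\cdots\re\,\ro\cdots\ro$ with exactly one change, and $N_G=n2^M$. The two counts also hold for $n=1$, that is for $W=3$ (directly) and for $W=4$ (by the same proof).

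\emph{Correlations.} As $L\to\infty$, the free dimer row is uniformly distributed over its $d$ positions. A spin in dimer row $\ell$ is frozen to one value with probability $(\ell-1)/d$ and to the opposite value with probability $(d-\ell)/d$. Otherwise it is unbiased and independent of the other dimers. Hence $\langle\sigma\rangle=\pm(d+1-2\ell)/d$ and $\langle\sigma\sigma'\rangle=(d-1)/d$, which is Eq.~(\ref{corr}).

\section{Disordered Spin Liquids for Width $3n+2$}

For $1\le j\le2n$, the optimal chains satisfy $3j\le p_j\le3j+2$ in phase III and $3j\le p_{j+1}\le3j+2$ in phase IV. By (P), every triangle $T_{3j}$ holds exactly one particle. We call these $M$ triangles \emph{layer} $j$, and say that one of them is in state $t\in\{0,1,2\}$ if its particle is on level $3j+t$. The layers partition rows $2$ to $W-1$, so this condition fixes the particle number. Together with the packing or covering rules, it characterizes the ground states.

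All these conditions are local. Form a directed graph whose vertices are configurations of two adjacent columns and whose edges are the allowed successions. Ground states are its closed walks of length $M$. We show that one strongly connected component dominates.

\emph{Split states.} In phase III, call a state \emph{split} if for some $b$ the layers $2b-1$ and $2b$ have $t=1$ throughout. Row $3b$ is then empty, and the state consists of two phase I states, of widths $3b$ and $3(n-b+1)$, sharing that row.

In phase IV, call a state split if for some $1\le b<n$ all diagonals on levels $6b+2,6b+3$ are empty. Their corners are then all occupied, and the state consists of two phase II states, of widths $3b+1$ and $3(n-b)+1$. In both phases the counts above show that there are $O(4^M)$ split states at fixed $n$.

We claim that every unsplit state can be brought to a fixed state of period two by local moves that respect the rules. We treat the layers from the top down. Layers $j$ and below are unchanged when the treatment of layer $j$ begins, except for even $j$ in phase IV, where no assumption on them is needed.

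\emph{Moves in phase III.} Suppose all layers above $j$ have $t=2$, so that levels $3j+3$ and $3j+4$ are empty. For odd $j$, the site $t=2$ has no other neighbors outside its own triangle, and every particle of the layer can be moved there.

For even $j$, the site $t=2$ has one other outside neighbor, the site $t=1$ of the next triangle in the layer. If some triangle has $t\ne1$, we move the particle of its predecessor to $t=2$ and continue backward around the strip. If all have $t=1$, then level $3j+1$ is full and level $3j-1$ is empty. Since the state is unsplit, level $3j-2$ has an empty site. The site directly above it is the site $t=0$ of a triangle in layer $j$, whose particle can be moved there. We then proceed as before. In the end $t=2$ everywhere.

\emph{Moves in phase IV.} Suppose level $3j+3$ is full, as it is initially for $j=2n$. The triangles $T_{3j+1}$ and $T_{3j+2}$ are then occupied whatever happens in layer $j$. For even $j$, every particle of the layer can be moved to $t=0$. This site lies on the triangle's own diagonal, so the triangle $T_{3j-1}$ sharing that diagonal stays occupied.

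For odd $j\ge3$, let $D$ be a diagonal on levels $3j-1,3j$. Its upper end is the site $t=0$ of a triangle $A$ in layer $j$. Its lower end is the site $t=2$ of a triangle $B$ in layer $j-1$. The site $t=1$ of $A$ is a corner of the plaquette of the next diagonal $D'$ in the same row. If $D'$ is occupied, move the particle of $A$ to $t=0$. If the lower end of $D$ is occupied, simultaneously move that particle to $t=0$ in $B$. The triangles on $D$ and $D'$ stay occupied, and no diagonal becomes doubly occupied. Since the state is unsplit, some $D'$ is occupied, and working backward from it fills level $3j$.

In the end levels 2 and 6 are full, so the particles of layer 1 slide freely along their diagonals. We put them at $t=1$. This proves the claim.

A closed walk can be repeated to make it as long as we wish, and two long closed walks that differ by one local move share a vertex. All unsplit closed walks therefore lie in one strongly connected component $\mathcal G$. It is aperiodic, because the state of period two is a loop. Every other component contains only split closed walks, so its spectral radius is at most 4. Let $\Lambda_n$ be the spectral radius of $\mathcal G$.

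\emph{Lower bound in phase III.} Take $t=0$ in layer 1, any $t\in\{0,1\}$ in layer 2, any $t\in\{1,2\}$ in layer 3, and $t=2$ above. These $4^M$ states obey the packing rules and are unsplit. They lie in a proper subgraph of $\mathcal G$, since they avoid the vertex with $t=2$ everywhere. A proper subgraph of a strongly connected graph has strictly smaller spectral radius \cite{Seneta}, so $\Lambda_n>4$.

\emph{Lower bound in phase IV.} Put one particle on every diagonal on levels $6b+2,6b+3$, for $0\le b\le n$. Mark the diagonal $-$ if the particle is at its lower end and $+$ otherwise. The edges force $-$ for $b=0$ and $+$ for $b=n$. Marked diagonals with consecutive $b$ are staggered by one column. Require that the two nearest ones above a $+$ are also $+$. The boundary between $-$ and $+$ is then a closed walk of $L$ steps $\pm1$ on $\{0,\dots,n\}$, with prescribed starting parity. The number of such walks grows as $[2\cos(\pi/(n+2))]^L$.

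The marked particles fill $(n-1)M$ layer triangles, whose own diagonals stay empty. Put one particle on the diagonal of each of the other $(n+1)M$ layer triangles. The covering rules now require only that each empty diagonal have both corners occupied. One corner is a marked particle. The other is an end of the diagonal of a layer triangle attached to a nearest marked diagonal, above for $+$ and below for $-$. That mark has the same sign, so this triangle has a particle on its diagonal, and we place it on the corner. Different empty diagonals use different particles, which leaves $2M$ particles with two positions each. These states are unsplit, so
\begin{equation}
\Lambda_n\ge16\cos^2[\pi/(n+2)]\ge8 .
\end{equation}

\emph{Correlations.} The spectrum of the adjacency matrix $\mathcal T$ of the whole graph is the union of the spectra of its components. By the Perron-Frobenius theorem \cite{Seneta} and $\Lambda_n>4$, the eigenvalue $\Lambda_n$ is simple and strictly largest in modulus. Hence $N_G=\mathrm{Tr}\,\mathcal T^M=\Lambda_n^M[1+o(1)]$, and $(\mathcal T/\Lambda_n)^r$ converges exponentially fast to a projector $\Pi$ of rank one. For spins $\sigma,\sigma'$ lying $r$ column pairs apart, regarded as diagonal matrices,
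\begin{equation}
\langle\sigma\sigma'\rangle-\langle\sigma\rangle\langle\sigma'\rangle=\mathrm{Tr}\big\{\Pi\,\sigma\,[(\mathcal T/\Lambda_n)^r-\Pi]\,\sigma'\big\},
\end{equation}
which decays exponentially. Finally, appending two layers with $t=2$ (phase III) or $t=0$ (phase IV) embeds the ground states for $n$ into those for $n+1$. Thus $\Lambda_n\le\Lambda_{n+1}$.

\section{Entropy of Wide Lattices}

It remains to bound $\Lambda_n$ independently of $n$. We use a Peierls-type count of defects, with a compactness step in the manner of Ref.~\cite{HS}. A \emph{defect} is a triangle whose occupancy is not 1.

\emph{States without defects.} On the infinite lattice these are the six UUD crystals \cite{Dublenych}, namely $\cdots\ro\,\re\,\rF\,\ro\,\re\,\rF\cdots$ in three positions and two orientations. We include a short proof. In such a state a plaquette has either an empty diagonal and two occupied corners, or one particle on its diagonal and empty corners. Each site is a diagonal end in one plaquette and a corner in another. Grouping each plaquette of the first kind with the two that share its corners therefore tiles the square lattice of plaquettes by straight trimers. In suitable coordinates, horizontal trimers are centered on the even sublattice and vertical trimers on the odd one.

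Take a horizontal trimer centered at $(0,0)$. The point $(0,1)$ must belong to a horizontal trimer centered at $(\pm1,1)$, say $(1,1)$. Then $(2,0)$ must belong to the vertical trimer centered at $(2,-1)$, and so $(0,-1)$ belongs to the horizontal trimer centered at $(-1,-1)$. Horizontal trimers thus form straight infinite staircases, flanked on both sides by staircases of vertical trimers, and vice versa. There are two directions and three offsets, giving six states.

Each crystal has period 6 in $x$ and $y$, so any $6\times6$ block identifies it. There is an $R\ge4$ with the following property: if no defect comes within distance $R$ of a site, in the maximum norm, then the $7\times7$ block around that site agrees with a crystal. Otherwise a limit of counterexamples would be a seventh state without defects. Call such a site \emph{good}, and all others \emph{bad}. Good sites at distance 1 determine the same crystal.

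\emph{Number of defects.} Extend a ground state to all $y\in\mathbb Z$. In phase III take $t=0$ for $j\le0$ and $t=2$ for $j>2n$. In phase IV take the reverse. No layer triangle is a defect. The defects all have occupancy 0 in phase III and all have occupancy 2 in phase IV. The sum of (occupancy $-1$) is $a_{3j+3}-a_{3j}$ over the triangles $T_{3j+1}$, and $a_{3j+2}-a_{3j+5}$ over the triangles $T_{3j+2}$. Summing over $j$ shows that there are exactly $2M=L$ defects. Their positions determine the state, level by level from below.

\emph{Defects cannot be isolated.} Repeat the state periodically in $x$, and suppose the bad sites have a finite component $K$ under square lattice adjacency. It contains a defect. Let $\bar K$ be $K$ with its holes filled. The exterior boundary of a finite connected subset of $\mathbb Z^2$ is connected when diagonal steps are allowed \cite{Timar}. Here it consists of good sites, which therefore all determine one crystal $\gamma$.

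Replace the state by $\gamma$ outside $\bar K$. A triangle that meets both $\bar K$ and its complement contains a site of the exterior boundary, so it is unchanged. The new configuration differs from $\gamma$ at finitely many sites and has one particle in every layer triangle. It thus has no net excess of particles over $\gamma$. Each site lies in three triangles, so the sum of (occupancy $-1$) over all triangles vanishes. Since all defects have the same sign, there are none, a contradiction.

\emph{Counting.} The bad sites lie in a band of at most $W+2R+2$ rows, and all their components in the plane are infinite. On the periodic strip every component therefore meets column $0$. Adding that column of the band gives a connected set, containing a fixed site, of size at most
\begin{equation}
S=3(2R+1)^2L+W+2R+2 .
\end{equation}
Such a set is traced out by a walk of $2S$ steps, so there are at most $16^S$ choices for it. It contains at most $S$ triangles, so there are at most $2^S$ choices for the defects. Hence $N_G\le32^S$, and letting $L\to\infty$ gives $\ln\Lambda_n\le6(2R+1)^2\ln32$ for every $n$. This completes the proof of Eq.~(\ref{Lam}).

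\end{document}
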